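\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\sect}[1]{\section{#1}\setcounter{equation}{0}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\f}{\mathfrak f}

\newtheorem{Th}{Theorem}[section]
\newtheorem{D}[Th]{Definition}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{C}[Th]{Corollary}
\newtheorem{R}[Th]{Remark}
\newtheorem{E}[Th]{Example}
\newtheorem*{Problem1}{Closed Formula Problem}
\newtheorem*{Problem2}{Length Problem}

\begin{document}

\title[Closed Formulas for the Lazard Correspondence]{Closed Formulas and Length Problem for the Lazard Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give closed formulas expressing the Lie sum and bracket of an arbitrary finite $p$-group of class less than $p$ through the group operation. For groups of exponent $p$ and class $p-1$ we prove that the least number of factors $x^hy^h$ or $y^hx^h$ with product $x+y$ is exactly $(p^2-1)/4$. We also compute the Lazard correspondence in polynomial time for black-box groups of unbounded class and obtain a quadratic lower bound for the length of splitting methods.
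\end{abstract}


\maketitle

\tableofcontents

\sect{Introduction}
Let $R$ be a commutative ring in which $c!$ is invertible and $L$ a nilpotent Lie $R$-algebra of class $\le c$. The Baker--Campbell--Hausdorff (BCH) formula
\begin{equation}\label{bch}
xy:=x+y+\tfrac12[x,y]+\tfrac1{12}[x,[x,y]]+\tfrac1{12}[y,[y,x]]+\cdots
\end{equation}
makes $L$ a group. We write $x^\lambda:=\lambda x$ for $\lambda\in R$, denote the unit element (the zero of $L$) by $1$, and set $(x,y):=xyx^{-1}y^{-1}$. Indexed products are taken from left to right in increasing order of the index.

Let $p$ be an odd prime and $c<p$. By Lazard's theorem \cite{L}, see also \cite[Ch.\,10]{K}, the construction \eqref{bch} is a bijection from the structures of a Lie ring of class $\le c$ on a set of $p$-power cardinality onto the structures of a group of class $\le c$ on this set. Thus a finite $p$-group of class $<p$ has a canonical sum and bracket. Its Lie ring is an algebra over the ring $\Z_p$ of $p$-adic integers, and it is an algebra over $\F_p$ exactly when the group has exponent $p$.

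Lazard showed that $x+y$ and $[x,y]$ are group words in $x,y$. For $c=2$ they were found by Baer \cite{Ba}. In general they are given by the {\em inverse BCH formulas}. These are products of powers of basic commutators, whose number grows exponentially with $c$, and the exponents are determined recursively. Cical\`o, de Graaf and Vaughan-Lee \cite{CGV} computed them up to class $14$. As noted in \cite{GQ}, the correspondence is efficiently computable for every {\em fixed} class, and for matrix groups one can use the matrix logarithm. These works leave the following problem open.

\begin{Problem1}
Express $x+y$ and $[x,y]$ through products and powers by explicit formulas valid for all $c<p$. Can this be done with polynomially many operations?
\end{Problem1}

The second problem concerns the size of such an expression when it is written out in full.

\begin{D}\label{def1}
A step is a word $x^hy^h$ or $y^hx^h$. By $\lambda(p,c)$ we denote the least number of steps, with $h\in\Z$, whose product equals $x+y$ for all elements $x,y$ of all finite groups of exponent $p$ and class $\le c$. By $\sigma(p,c)$ we denote the least number of syllables $x^a$, $y^b$ in a word with this property.
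\end{D}

\begin{Problem2}
Find $\lambda(p,p-1)$ and the order of growth of $\sigma(p,p-1)$.
\end{Problem2}

This is the analogue for $p$-groups of the question about the minimal length of a splitting method of given order. There a step is the Lie--Trotter method or its adjoint. The classical constructions \cite{Su}, \cite{Y} have exponential length; see the survey \cite{BCM}, and \cite{MDK} for recent progress over the reals. We know of no earlier work on the question in positive characteristic.

We solve both problems. For instance, in every group of exponent $p$ and class $<p$,
\begin{equation}\label{main}
x+y=\prod_{h=1}^{p-1}\bigl(x^{-h}y^{-h}\bigr)^{1/h}.
\end{equation}
The right-hand side is a product of $(p^2-1)/4$ steps, and for class $p-1$ no shorter product exists.

The formulas come from the observation that $(x^hy^h)^{1/h}$ is a polynomial in $h$ whose value at $h=0$ is $x+y$. This also underlies Richardson extrapolation and multi-product formulas \cite{Ch}, which combine the values linearly. We show that the {\em ordered product} of the values along a suitable finite cycle through $0$ is trivial, so that $x+y$ is recovered as the missing factor. The reason is a count of frequencies, akin to that of Yang and Liu \cite{YL} for Uhrig's pulse sequences. Linear averages over $p$-adic roots of unity were used by Smoktunowicz \cite{Sm} to pass from braces to pre-Lie rings. For the lower bound we regard a word as a rectangular path and test its moments against polynomials vanishing at its corners. This refines Stroud's dimension count for cubature formulas \cite{St}.

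\sect{Closed Formulas for Arbitrary $p$-Groups}
Let $\f=\f_1\oplus\cdots\oplus\f_c$ be the free nilpotent Lie $R$-algebra of class $c$ on generators $X_1,\dots,X_m$, graded by degree. For a group word $w$ in $m$ variables, evaluation in the group $\f$ gives
\[
w(X_1,\dots,X_m)=w_1+\cdots+w_c,\qquad w_k\in\f_k.
\]
We say that $w$ has {\em order at least $r$}, where $1\le r\le c$, if $w_k=0$ for all $k<r$. For example, the word $xy$ has $w_1=x+y$, and the word $(x,y)$ has $w_1=0$ and $w_2=[x,y]$. For $\mathbf x=(x_1,\dots,x_m)\in L^m$ we put $\mathbf x^h:=(x_1^h,\dots,x_m^h)$.

\begin{Th}\label{te2.1}
Let $N\ge\max\{c,2\}$, and let $\zeta\in R$ be such that $\zeta^N=1$ and $\zeta^j-1$ is invertible for $0<j<N$. If $w$ has order at least $r$, then for all $\mathbf x\in L^m$
\begin{equation}\label{eq2.1}
w_r(\mathbf x)\cdot\prod_{j=1}^{N-1}w\bigl(\mathbf x^{\zeta^j-1}\bigr)^{\zeta^j/(\zeta^j-1)^r}=T,
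\end{equation}
where $T=1$ if $r\ge2$ or $c<N$, and $T=\prod_{j=0}^{N-1}w(\mathbf x^{\zeta^j})$ otherwise.
\end{Th}

For $R=\Z_p$ we can take any divisor $N\ge\max\{c,2\}$ of $p-1$ and a primitive $N$th root of unity $\zeta\in\Z_p$. The choice $N=p-1$ covers the whole range of Lazard's theorem and answers the first question of the Closed Formula Problem.

\begin{C}\label{cor2.2}
Let $\zeta\in\Z_p$ be a primitive root of unity of order $p-1$ and $h_j:=\zeta^j-1$. In every finite $p$-group of class $<p$,
\begin{align*}
x+y&=\Biggl(\prod_{j=0}^{p-2}x^{\zeta^j}y^{\zeta^j}\Biggr)\Biggl(\prod_{j=1}^{p-2}\bigl(x^{h_j}y^{h_j}\bigr)^{\zeta^j/h_j}\Biggr)^{-1},\\
[x,y]&=\Biggl(\prod_{j=1}^{p-2}\bigl(x^{h_j},y^{h_j}\bigr)^{\zeta^j/h_j^2}\Biggr)^{-1}.
\end{align*}
If the class is less than $p-1$, the first product in the formula for $x+y$ equals $1$.
\end{C}

\begin{E}
{\rm For $p=3$ we have $\zeta=-1$ and obtain $x+y=(x,y)\,(y^2x^2)^{1/2}$. This agrees with \eqref{bch}, which in class two gives $(y^2x^2)^{1/2}=x+y-[x,y]$ and $(x,y)=[x,y]$.}
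\end{E}

When $N=c+1$, Theorem \ref{te2.1} writes $x+y$ as a product of $c$ powers of elements $x^hy^h$. The next result shows that this number cannot be reduced.

\begin{Proposition}\label{prop2.4}
Let $R=K$ be a field of characteristic $0$ or greater than $c$. If
\[
X_1+X_2=\prod_{j=1}^n\bigl(X_1^{h_j}X_2^{h_j}\bigr)^{m_j}\quad\text{in }\f,\qquad h_j,m_j\in K,
\]
then there are at least $c$ distinct nonzero values among the $h_j$.
\end{Proposition}

Reduction modulo $p$ gives the same bound for formulas with exponents in $\Z_p$ that are valid in all finite $p$-groups of class $\le c$.

\sect{Length Problem for Groups of Exponent $p$}
In characteristic $p$ the roots of unity can be replaced by the additive group of $\F_p$.

\begin{Th}\label{te3.1}
Let $R=\F_p$ and $c<p$. If $w$ has order at least $r$, then for all $\mathbf x\in L^m$
\begin{equation}\label{eq3.1}
w_r(\mathbf x)\cdot\prod_{h=1}^{p-1}w(\mathbf x^h)^{1/h^r}=1.
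\end{equation}
\end{Th}

Taking $w=xy$ and $\mathbf x=(x^{-1},y^{-1})$ we obtain \eqref{main}. The corresponding lower bound holds over every field on which \eqref{bch} makes sense.

\begin{Th}\label{te3.2}
Let $R=K$ be a field of characteristic $0$ or greater than $c$. If $X_1+X_2\in\f$ is a product of $n$ steps in $X_1,X_2$ with exponents in $K$, then
\[
n\ge\left\lfloor\frac{(c+1)^2}{4}\right\rfloor .
\]
\end{Th}

For $c=p-1$ the two theorems match, which solves the Length Problem.

\begin{Th}\label{te3.3}
For all $1\le c<p$,
\[
\left\lfloor\frac{(c+1)^2}{4}\right\rfloor\le\lambda(p,c)\le\frac{p^2-1}{4},\qquad \lambda(p,c)+1\le\sigma(p,c)\le2\lambda(p,c).
\]
In particular,
\[
\lambda(p,p-1)=\frac{p^2-1}{4}\qquad\text{and}\qquad\frac{p^2+3}{4}\le\sigma(p,p-1)\le\frac{p^2-1}{2}.
\]
\end{Th}

\begin{E}
{\rm For $p=3$ formula \eqref{main} becomes $x+y=x^{-1}yx^{-1}$. For $p=5$ it consists of six steps:
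\[
x+y=(x^{-1}y^{-1})(y^2x^2)^2(x^2y^2)^2(y^{-1}x^{-1})=x^{-1}yx^2y^2x^{-1}y^2x^2yx^{-1}.
\]}
\end{E}

\begin{R}
{\rm The number $\sigma(p,p-1)$ is determined here only up to a factor of $2$. For $c$ much smaller than $p$, Theorem \ref{te3.3} does not give the order of growth of $\lambda(p,c)$.}
\end{R}

\sect{Applications}
\subsection{Computations in Black-Box Groups}
Suppose that the only available operation in a group $G$ is multiplication. The next result answers the second question of the Closed Formula Problem.

\begin{Th}\label{te4.1}
Let $G$ be a finite group of class $\le c<p$ and of exponent dividing $p^e$.
\begin{itemize}
\item[(a)] If $N\ge\max\{c,2\}$ divides $p-1$, then $x+y$ and $[x,y]$ are obtained from $x,y\in G$ by $O(Ne\log p)$ multiplications.
\item[(b)] For every $p>c$ they are obtained by $O(c^2e\log p)$ multiplications. The sequence of multiplications depends only on $p,c,e$ and is constructed deterministically in time polynomial in $c$ and $e\log p$.
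\end{itemize}
\end{Th}

Since the class of $G$ and the logarithm of its exponent are both $O(\log|G|)$, part (b) needs $O(\log^3|G|)$ multiplications. It is the elementary part of the theorem: its proof is the recursion of \cite{Su}, \cite{Y} with powers used as weights.

\subsection{Splitting Methods}
A {\em splitting method of order $c$ and length $\ell$} is an identity
\begin{equation}\label{eq4.1}
e^{a_1\tau A_1}\cdots e^{a_\ell\tau A_\ell}=e^{\tau(A+B)}+O(\tau^{c+1}),\qquad\tau\to0,
\end{equation}
with fixed $a_i\in\mathbb C$ and a fixed choice of $A_i\in\{A,B\}$, valid for all real square matrices $A,B$ of equal size.

\begin{Th}\label{te4.2}
Every splitting method of order $c$ has length at least $\lfloor(c+1)^2/4\rfloor+1$.
\end{Th}

\begin{R}
{\rm (1) For $c=1,2,4$ the bound equals $2,3,7$. It is attained by the Lie--Trotter method, the Strang method and the fourth order method of \cite{Y}.

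(2) We do not determine the minimal length over $\mathbb R$ or $\mathbb C$. However, there is always a prime $p>c$ with $p=(1+o(1))c$, and for this prime $\lambda(p,c)=(1+o(1))c^2/4$. Hence a lower bound for the number of steps that holds in all characteristics greater than $c$ cannot improve Theorem \ref{te3.2} asymptotically.}
\end{R}

\sect{Periodic Products of Polynomial Families}
The formulas of Sections 2 and 3 rest on the following proposition. We write an element of the Lie algebra $\f[u]:=\f\otimes_R R[u]$ as $F=F_1+\cdots+F_c$ with $F_k\in\f_k[u]$. This algebra is a group under \eqref{bch}, and evaluation at a point of $R$ is a homomorphism. Let
\begin{align*}
M&:=\{F:\ \deg F_k\le k\text{ for all }k\},\\
M_0&:=\{F\in M:\ F(0)=0\},\\
M_1&:=\{F:\ \deg F_k\le k-1\text{ for all }k\}.
\end{align*}
Then $M$ is a Lie subalgebra, and $M_0$, $M_1$ are ideals of $M$. For $F\in M$ let $F^{\rm top}$ be obtained by keeping in each $F_k$ only the term with $u^k$. The map $F\mapsto F^{\rm top}$ is an endomorphism of the Lie algebra $M$ with kernel $M_1$.

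\begin{Proposition}\label{prop5.1}
{\rm (a)} Let $N$ and $\zeta$ be as in Theorem \ref{te2.1} and $F\in M_0$. Then
\[
\prod_{j=0}^{N-1}F(\zeta^j)=\prod_{j=0}^{N-1}F^{\rm top}(\zeta^j),
\]
and both products equal $1$ if $c<N$.

{\rm (b)} Let $R=\F_p$, $c<p$ and $F\in M_1$. Then $\prod_{h=0}^{p-1}F(h)=1$.
\end{Proposition}

\begin{proof}
Let $S$ be the automorphism of $M$ given by the substitution $u\mapsto\zeta u$ in case (a) and $u\mapsto u+1$ in case (b). For $\Gamma\in M$ put
\[
D(\Gamma):=(S\Gamma)^{-1}\,\Gamma F .
\]
By \eqref{bch}, the $k$th component of a product is the sum of the $k$th components of the factors plus an expression in their components of lower index. Therefore, for $\delta\in M\cap\f_k[u]$,
\begin{equation}\label{eq5.1}
\begin{aligned}
D(\Gamma+\delta)_i&=D(\Gamma)_i\quad\text{for } i<k,\\
D(\Gamma+\delta)_k&=D(\Gamma)_k-(S\delta-\delta).
\end{aligned}
\end{equation}
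We start from $\Gamma=0$ and correct it successively for $k=1,\dots,c$.

(a) We keep $\Gamma$ in $M_0$, so that $D(\Gamma)\in M_0$. At stage $k$ write $D(\Gamma)_k=\sum_{i=1}^kd_iu^i$ with $d_i\in\f_k$, and take
\[
\delta:=\sum_{1\le i\le k,\ i\ne N}\frac{d_i\,u^i}{\zeta^i-1}.
\]
Since $k\le c\le N$, by \eqref{eq5.1} this removes all of $D(\Gamma)_k$, except for the term with $u^N$ when $k=c=N$. After the last stage
\begin{equation}\label{eq5.2}
\Gamma(u)F(u)=\Gamma(\zeta u)\cdot(u^N\rho),
\end{equation}
where $\rho\in\f_c$ is central, and $\rho=0$ if $c<N$. Substituting $u=\zeta^j$ and multiplying over $j$ we get
\[
\prod_{j=0}^{N-1}F(\zeta^j)=\Gamma(1)^{-1}\,\Gamma(\zeta^N)\,\rho^N=\rho^N .
\]
The endomorphism $F\mapsto F^{\rm top}$ commutes with $S$ and fixes $u^N\rho$. Hence \eqref{eq5.2} also holds for $\Gamma^{\rm top}$ and $F^{\rm top}$ with the same $\rho$, and the second product equals $\rho^N$ as well.

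(b) Here $S$ acts trivially on $M/M_1$ and $F\in M_1$. So $D(\Gamma)\in M_1$ for all $\Gamma\in M$, that is, $\deg D(\Gamma)_k\le k-1$. Since $k<p$, the difference operator maps the polynomials of degree $\le k$ over $\F_p$ onto those of degree $\le k-1$. Thus at each stage there is $\delta\in M\cap\f_k[u]$ with $S\delta-\delta=D(\Gamma)_k$. After the last stage $\Gamma(u)F(u)=\Gamma(u+1)$, and therefore
\[
\prod_{h=0}^{p-1}F(h)=\Gamma(0)^{-1}\Gamma(p)=1. \qedhere
\]
\end{proof}

\sect{Proofs of Theorems \ref{te2.1} and \ref{te3.1}}
Every $\mathbf x\in L^m$ is the image of $\mathbf X=(X_1,\dots,X_m)$ under a homomorphism of Lie algebras $\f\to L$, and such a homomorphism preserves products and powers. So it suffices to prove the identities for $\mathbf X$. The endomorphism $X_i\mapsto hX_i$ of $\f$ multiplies $\f_k$ by $h^k$, whence
\begin{equation}\label{eq6.1}
w(\mathbf X^h)=\sum_{k=r}^ch^kw_k,\qquad h\in R .
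\end{equation}

\subsection{Proof of Theorem \ref{te2.1}}
Consider
\[
F(u):=\sum_{k=r}^cu\,(u-1)^{k-r}w_k\in M_0 .
\]
Then $F(1)=w_r$, and by \eqref{eq6.1}
\[
F(\zeta^j)=w\bigl(\mathbf X^{\zeta^j-1}\bigr)^{\zeta^j/(\zeta^j-1)^r},\qquad 0<j<N .
\]
Thus the left-hand side of \eqref{eq2.1} is $\prod_{j=0}^{N-1}F(\zeta^j)$. If $r\ge2$, then $F^{\rm top}=0$. If $r=1$, then $F^{\rm top}(u)=\sum_ku^kw_k$, so $F^{\rm top}(\zeta^j)=w(\mathbf X^{\zeta^j})$. The theorem now follows from Proposition \ref{prop5.1}(a). Corollary \ref{cor2.2} is the case $c=N=p-1$ for the words $xy$ and $(x,y)$.\qed

\subsection{Proof of Theorem \ref{te3.1}}
The polynomial $F(u):=\sum_{k=r}^cu^{k-r}w_k$ lies in $M_1$. We have $F(0)=w_r$, and $F(h)=w(\mathbf X^h)^{1/h^r}$ for $h\in\F_p\setminus\{0\}$ by \eqref{eq6.1}. So \eqref{eq3.1} is Proposition \ref{prop5.1}(b).\qed

\sect{Proofs of Proposition \ref{prop2.4} and Theorems \ref{te3.2}, \ref{te3.3}}
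\subsection{Moments of a Word}\label{sub7.1}
Let $K$ be a field of characteristic $0$ or greater than $c$. Put $\mathcal B:=K[s,t]/(s,t)^{c+1}$ and consider the matrices over $\mathcal B$
\[
X:=\begin{pmatrix}s&0\\0&0\end{pmatrix},\qquad Y:=\begin{pmatrix}t&t\\0&0\end{pmatrix}.
\]
They generate a $K$-algebra without unit in which every product of $c+1$ elements vanishes. Hence the exponential series, truncated at degree $c$, turns the product \eqref{bch} into the matrix product. Through $X_1\mapsto X$, $X_2\mapsto Y$, an identity in $\f$ therefore gives an identity between matrix exponentials. We have
\[
e^{aX}=\begin{pmatrix}e^{as}&0\\0&1\end{pmatrix},\qquad
e^{bY}=\begin{pmatrix}e^{bt}&e^{bt}-1\\0&1\end{pmatrix},
\]
and the upper right entry of $e^{X+Y}$ is $\sum_{k=1}^ct(s+t)^{k-1}/k!$.

Suppose that a product of factors $e^{aX}$ and $e^{bY}$ equals $e^{X+Y}$. Associate with it a path in the plane $K^2$ with coordinates $\xi,\eta$. The path starts at the origin, and the factors $e^{aX}$ and $e^{bY}$ give the edges $(a,0)$ and $(0,b)$. Let $P_\nu$ and $P'_\nu$ be the initial and final points of the $\nu$th vertical edge. The upper right entry of the product is
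\[
\sum_\nu\bigl(\Phi(P'_\nu)-\Phi(P_\nu)\bigr),\qquad \Phi(\xi,\eta):=e^{s\xi+t\eta}.
\]
Comparing the coefficients of $s^it^j$ for $1\le i+j\le c$, we find that
\[
\sum_\nu\bigl(\varphi(P'_\nu)-\varphi(P_\nu)\bigr)=\frac{j}{i+j}\qquad\text{for }\varphi=\xi^i\eta^j .
\]
Let $\mathcal I$ be the linear functional on polynomials in $z$ of degree $\le c-1$ defined by $\mathcal I(z^k):=1/(k+1)$. By linearity,
\begin{equation}\label{eq7.1}
\sum_\nu\bigl(\varphi(P'_\nu)-\varphi(P_\nu)\bigr)=\mathcal I\left(\frac{\partial\varphi}{\partial\eta}(z,z)\right)\quad\text{whenever }\deg\varphi\le c .
\end{equation}

\subsection{Proof of Theorem \ref{te3.2}}\label{sub7.2}
We use only that a product of $n$ matrices of the form $e^{hX}e^{hY}$ or $e^{hY}e^{hX}$ equals $e^{X+Y}$. Each step of the associated path begins and ends on the diagonal $\xi=\eta$. So the set $Z$ of vertices outside the diagonal has at most $n$ points.

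Let $I_d$ be the space of polynomials in $\xi,\eta$ of degree $\le d$ that vanish on $Z$, with $I_{-1}:=0$, and put
\[
H(d):=\binom{d+2}{2}-\dim I_d,\qquad J_d:=\{Q(z,z):\ Q\in I_d\}\subset K[z].
\]
The number $H(d)$ is the rank of evaluation on $Z$, so $H(d)\le n$, and $H(-1)=0$.

If $Q\in I_d$ and $Q(z,z)$ is the zero polynomial, then $Q=(\eta-\xi)Q'$. Moreover $Q'\in I_{d-1}$, because $\eta-\xi$ has no zeros on $Z$. Thus the kernel of the map $I_d\to J_d$ is $(\eta-\xi)I_{d-1}$, and
\begin{equation}\label{eq7.2}
H(d)-H(d-1)=d+1-\dim J_d .
\end{equation}

Let $0\le d\le c-1$, $Q\in I_d$ and $0\le j\le c-1-d$. The polynomial $\varphi:=(\eta-\xi)\,\xi^jQ$ has degree $\le c$ and vanishes at all vertices of the path. So \eqref{eq7.1} gives
\[
\mathcal I\bigl(z^jQ(z,z)\bigr)=0 .
\]
This means that $J_d$ lies in the left kernel of the matrix
\[
\left(\frac1{i+j+1}\right),\qquad 0\le i\le d,\quad 0\le j\le c-1-d .
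\]
Its upper left square block of size $\mu:=\min\{d+1,c-d\}$ has the Cauchy determinant
\[
\prod_{0\le i<j<\mu}(j-i)^2\Big/\prod_{0\le i,j<\mu}(i+j+1).
\]
This is nonzero in $K$, since all the integers $j-i$ and $i+j+1$ that occur lie between $1$ and $c$. Hence $\dim J_d\le d+1-\mu$. Summing \eqref{eq7.2} over $d$ we obtain
\[
n\ge H(c-1)\ge\sum_{d=0}^{c-1}\min\{d+1,c-d\}=\left\lfloor\frac{(c+1)^2}{4}\right\rfloor .\qed
\]

\subsection{Proof of Theorem \ref{te3.3}}\label{sub7.3}
For $K=\F_p$ the group $\f$ on two generators is finite, of exponent $p$ and of class $\le c$. So Theorem \ref{te3.2} gives the lower bound for $\lambda(p,c)$.

In \eqref{main} represent $1/h$ by an integer $m$ with $|m|\le(p-1)/2$. The factor $(x^{-h}y^{-h})^m$ is a product of $|m|$ steps, since for $m<0$ it equals $(y^hx^h)^{|m|}$. As $h$ runs over $\F_p\setminus\{0\}$, so does $1/h$. The total number of steps is therefore
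\[
2\left(1+2+\cdots+\frac{p-1}2\right)=\frac{p^2-1}{4}.
\]

The inequality $\sigma\le2\lambda$ is clear. Conversely, take a word for $x+y$ with $\ell$ alternating syllables. Its exponent sums in $x$ and in $y$ are equal in $K$, as both are $1$. If it begins with $x^ay^b$, write $x^ay^b=(x^ay^a)\,y^{b-a}$, and proceed similarly if it begins with $y$. This splits off one step and leaves a word of $\ell-1$ syllables (zero exponents allowed) whose exponent sums are again equal. After $\ell-1$ repetitions a single syllable remains, and its exponent must be zero. Hence the word is a product of $\ell-1$ steps, and $\lambda+1\le\sigma$.\qed

\subsection{Proof of Proposition \ref{prop2.4}}
Put $s=-t$ in the matrices of Subsection \ref{sub7.1}. Then
\[
e^{hX}e^{hY}=\exp\begin{pmatrix}0&1-e^{-ht}\\0&0\end{pmatrix},\qquad X+Y=\begin{pmatrix}0&t\\0&0\end{pmatrix}.
\]
The assumed identity yields $\sum_jm_j(1-e^{-h_jt})=t$ modulo $t^{c+1}$. That is, $\sum_jm_jh_j=1$ and $\sum_jm_jh_j^k=0$ for $2\le k\le c$. Hence $\sum_jm_jP(h_j)=P'(0)$ for every polynomial $P$ of degree $\le c$ with $P(0)=0$. If there were at most $c-1$ distinct nonzero values $h$ among the $h_j$, then $P(z):=z\prod_h(z-h)$ would give $0=P'(0)\ne0$.\qed

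\sect{Proofs of Results of Section 4}

\begin{proof}[Proof of Theorem \ref{te4.1}]
A power with exponent in $\Z_p$ depends only on the exponent modulo $p^e$. It costs $O(e\log p)$ multiplications by repeated squaring, and inversion is a special case. So (a) follows from Theorem \ref{te2.1}. (For $c=1$ the bracket is zero.)

To prove (b), choose a positive integer $g$ prime to $p$ with $g^i\not\equiv1\pmod p$ for $1\le i\le c-1$. A primitive root has this property because $c-1<p-1$, and at most $c(c-1)/2$ nonzero residues lack it. So $g$ is found among the first $c(c-1)/2+1$ positive integers.

Let $w=xy$, $r=1$, or $w=(x,y)$, $r=2$. For $1\le i\le c-r$ define
\[
V_0(h):=w(\mathbf x^h),\qquad V_i(h):=V_{i-1}(h)^{\alpha_i}\,V_{i-1}(gh)^{\beta_i},
\]
where
\[
\alpha_i:=\frac{g^i}{g^i-1},\qquad\beta_i:=-\frac{g^{-r}}{g^i-1}.
\]
We claim that for $\mathbf x=\mathbf X$ and $R=\Z_p$,
\begin{equation}\label{eq8.1}
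V_i(h)=h^rw_r+\sum_{k>r+i}h^kv_{i,k}\qquad\text{with }v_{i,k}\in\f_k\text{ independent of }h .
\end{equation}
For $i=0$ this is \eqref{eq6.1}. Assume it for $i-1$ and expand $V_i(h)$ by \eqref{bch}. Its component in $\f_k$ is again homogeneous of degree $k$ in $h$. Since $[w_r,w_r]=0$, all the bracket terms have degree greater than $r+i$. The linear terms give $h^rw_r$ in degree $r$ and zero in degree $r+i$, because
\[
\alpha_i+\beta_ig^r=1,\qquad\alpha_i+\beta_ig^{r+i}=0 .
\]
This proves \eqref{eq8.1}, and so $V_{c-r}(1)=w_r(\mathbf x)$.

The computation of $V_{c-r}(1)$ involves only the $O(c^2)$ elements $V_i(g^j)$ with $i+j\le c-r$. Each of them needs a bounded number of products and powers, and the exponents are found by arithmetic modulo $p^e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{te4.2}]
Let $A$ and $B$ be the matrices $X$ and $Y$ of Subsection \ref{sub7.1} for $K=\mathbb R$, regarded as operators on the real vector space $\mathcal B^2$. Every product of $c+1$ of them vanishes. So both the product and the exponential in \eqref{eq4.1} are polynomials in $\tau$ of degree $\le c$, and hence they coincide. For $\tau=1$ we obtain a product of $\ell$ factors $e^{aX}$, $e^{bY}$ that equals $e^{X+Y}$ over $K=\mathbb C$.

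Comparison of the upper left entries shows that both exponent sums are $1$. After merging adjacent factors of the same kind, the argument of Subsection \ref{sub7.3} rewrites the product as at most $\ell-1$ steps. Subsection \ref{sub7.2} then gives $\ell-1\ge\lfloor(c+1)^2/4\rfloor$.
\end{proof}

\end{document}
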